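\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\title[Maxwell equations on domains]{Strichartz estimates for Maxwell equations on domains via a Dirichlet--Neumann splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maxwell equations, Strichartz estimates, mixed boundary conditions}

\begin{document}

\begin{abstract}
We give a short proof of the Strichartz estimates of Burq and Schippa for isotropic Maxwell equations on smooth domains with a perfectly conducting boundary. Multiplication by one explicit smooth matrix splits a charge-free field into a Dirichlet part and a Neumann part. The Cartesian components of both parts solve scalar wave equations up to first order terms, so the estimates follow from those of Blair--Smith--Sogge by Duhamel's formula. The argument works in two and three dimensions. It also removes the arbitrarily small loss of derivatives, except at regularity $\frac12$.
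\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^3$ be a bounded or exterior domain with smooth compact boundary and outer unit normal $\nu$. We study the electric field $\cE$ and the magnetizing field $\cH$ in an isotropic medium filling $\Omega$. Given a \emph{current} $\cJ_e$, they evolve by
\begin{equation}\label{eq:Maxwell}
\left\{\begin{aligned}
\partial_t(\varepsilon\cE)&=\nabla\times\cH-\cJ_e, &\qquad \nabla\cdot(\varepsilon\cE)&=\rho_e,\\
\partial_t(\mu\cH)&=-\nabla\times\cE, & \nabla\cdot(\mu\cH)&=0
\end{aligned}\right.
\end{equation}
from initial data $(\cE_0,\cH_0)$. The boundary is a \emph{perfect conductor}:
\begin{equation}\label{eq:PEC}
\nu\times\cE=0,\qquad \nu\cdot\cH=0\qquad\text{on }\partial\Omega.
\end{equation}
The \emph{permittivity} and \emph{permeability} $\varepsilon,\mu\in C^\infty(\R^3;\R_{>0})$ are assumed to satisfy
\begin{equation}\label{eq:Coefficients}
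\inf_\Omega\varepsilon>0,\qquad \inf_\Omega\mu>0,\qquad
\partial^\alpha\varepsilon,\ \partial^\alpha\mu\in L^\infty(\Omega)\quad\text{for }|\alpha|\le2,
\end{equation}
which is automatic for bounded $\Omega$. Solutions are the mild solutions in $L^2$, see \eqref{eq:Duhamel}.

We fix $0<T<\infty$ and abbreviate $L^p_TL^q=L^p([0,T];L^q)$. For $s\in\R$, the space $H^s(\Omega)$ consists of the restrictions of elements of $H^s(\R^d)$. These spaces form a complex interpolation scale. In dimension $d\in\{2,3\}$ we call $(p,q,\gamma)$ \emph{admissible} if
\begin{equation}\label{eq:Admissible}
2\le p\le\infty,\quad 2\le q<\infty,\quad
\frac3p\le(d-1)\Big(\frac12-\frac1q\Big),\quad
\gamma=d\Big(\frac12-\frac1q\Big)-\frac1p .
\end{equation}
Then $p>2$ and $0\le\gamma\le\gamma+\frac1p<\frac32$. For $d=3$ the main condition is $\frac3p+\frac2q\le1$. Implicit constants may depend on $\Omega$, $\varepsilon$, $\mu$, $T$, and the exponents.

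\medskip

In the absence of a boundary, Strichartz estimates for Maxwell equations in media were obtained by Dumas--Sueur \cite{DumasSueur} and D'Ancona--Schnaubelt \cite{DAnconaSchnaubelt} for scalar coefficients, and by Schippa and Schnaubelt \cite{Schippa,SS2d,SS3d} for rough and anisotropic ones. For the scalar wave equation on general domains, Burq--Lebeau--Planchon \cite{BLP} derived Strichartz estimates from the spectral cluster bounds of Smith--Sogge \cite{SmithSogge}. Blair--Smith--Sogge \cite{BSS} then reached the range \eqref{eq:Admissible} for both Dirichlet and Neumann conditions.

Burq and Schippa \cite{BS} transferred the estimates of \cite{BSS} to \eqref{eq:Maxwell}--\eqref{eq:PEC}, with an arbitrarily small loss of derivatives. They reflect the system across the boundary in geodesic charts, which produces Lipschitz coefficients. After a paradifferential decomposition in space and time, they diagonalize it microlocally with rough pseudo-differential operators and invoke a dyadic half-wave estimate from the proof in \cite{BSS}. We show that the transfer can be made without any of these steps, and we obtain their main theorem in the following slightly stronger form.

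\begin{theorem}\label{thm:3d}
Let $\Omega\subseteq\R^3$ and $\varepsilon,\mu$ be as above, let $(p,q,\gamma)$ be admissible, and let $\gamma\le s<\frac32$, $s\ne\frac12$. Let $(\cE_0,\cH_0)\in H^s(\Omega)$ and $\cJ_e\in L^1_TH^s(\Omega)$, with $\nabla\cdot(\mu\cH_0)=0$ in $\Omega$ and $\nu\cdot\cH_0=0$ on $\partial\Omega$. If $s>\frac12$, suppose also that $\nu\times\cE_0=\nu\times\cJ_e=0$ on $\partial\Omega$. Then the solution to \eqref{eq:Maxwell}--\eqref{eq:PEC} satisfies
\begin{equation}\label{eq:Main}
\begin{split}
\|(\cE,\cH)\|_{L^p_TL^q}&\lesssim\|(\cE_0,\cH_0)\|_{H^s}+\|\cJ_e\|_{L^1_TH^s}\\
&\quad+\|\rho_e(0)\|_{H^{\gamma-1+\frac1p}}+\|\nabla\cdot\cJ_e\|_{L^1_TH^{\gamma-1+\frac1p}}.
\end{split}
\end{equation}
\end{theorem}

In \cite[Theorem~1.1]{BS} the charges are measured in $H^{\gamma-1+\frac1p+\delta}$ with $0<\delta<\frac3q$. The data and the current lie in a closed subspace of $H^{\gamma+\delta}$, whose elements satisfy the above trace conditions when $\gamma+\delta>\frac12$. That theorem therefore follows by taking $s=\gamma+\delta$, or $s=\gamma$ if $\gamma+\delta=\frac12$. For $\gamma\ne\frac12$, Theorem~\ref{thm:3d} also permits $\delta=0$.

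\medskip

The idea of the proof is as follows. We write down a smooth matrix $Q(x)$ such that, for every regular charge-free solution $u=(\cE,\cH)$,
\begin{equation}\label{eq:Idea}
(1-Q)u=0\qquad\text{and}\qquad\partial_\nu(Qu)=0\qquad\text{on }\partial\Omega.
\end{equation}
Each Cartesian component of $(1-Q)u$ or $Qu$ then solves a scalar Dirichlet or Neumann wave equation, with a source of first order in $u$. Duhamel's formula gains one derivative, so the energy estimate controls this source. The charges only generate stationary fields, and these are handled by elliptic regularity.

As in \cite{BS}, all dispersion comes from known scalar estimates, which we quote in Theorem~\ref{thm:Scalar}. Beyond these we use only classical elliptic regularity and interpolation, and no result of \cite{BS}.

Several ingredients have precedents. On $\R^3$, the passage to a wave system with scalar principal part is the starting point of \cite{DAnconaSchnaubelt}, and stationary fields are split off in \cite{SS3d}. The boundary conditions of the wave system are, up to weights, the relative and absolute conditions for the Hodge Laplacian. Their mixed Dirichlet--Robin form is classical \cite{BransonGilkey}; see \cite[Section~2]{OSWZ} for a recent use in Maxwell resolvent estimates. Turning a scalar Robin condition into a Neumann condition by a multiplier is also a familiar device, see e.g.\ \cite{Zhu}. Our contribution is the observation that a matrix multiplier achieves \eqref{eq:Idea}, and that this suffices for Theorem~\ref{thm:3d}.

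\medskip

The same proof applies in the plane. Here $\cH$ is scalar, and with $\nabla_\perp=(\partial_2,-\partial_1)$ and $\curl\cE=\partial_1\cE_2-\partial_2\cE_1$ the system is
\begin{equation}\label{eq:Maxwell2d}
\left\{\begin{aligned}
\partial_t(\varepsilon\cE)&=\nabla_\perp\cH-\cJ_e, &\qquad\nabla\cdot(\varepsilon\cE)&=\rho_e,\\
\partial_t(\mu\cH)&=-\curl\cE, & \nu\wedge\cE|_{\partial\Omega}&=0 .
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{thm:2d}
Let $\Omega\subseteq\R^2$ have smooth compact boundary, and let $\varepsilon,\mu\in C^\infty(\R^2;\R_{>0})$ satisfy \eqref{eq:Coefficients}. Let $(p,q,\gamma)$ be admissible and $\gamma\le s<\frac32$, $s\ne\frac12$. Let $(\cE_0,\cH_0)\in H^s(\Omega)$ and $\cJ_e\in L^1_TH^s(\Omega)$, with $\nu\wedge\cE_0=\nu\wedge\cJ_e=0$ on $\partial\Omega$ if $s>\frac12$. Then the solution to \eqref{eq:Maxwell2d} satisfies \eqref{eq:Main}.
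\end{theorem}

For coefficients that are smooth up to the boundary, this gives \cite[Theorem~1.2]{BS}.\footnote{In that statement $p$ and $q$ are interchanged in the formula for $\gamma$. The value used in \cite[Section~6]{BS} is the one in \eqref{eq:Admissible}.} We do not consider the quasilinear Kerr system, which is also studied in \cite{BS}.

\medskip

\emph{Outline of the paper.} In Section~\ref{sec:Maxwell} we introduce the Maxwell group and construct $Q$. Section~\ref{sec:Energy} contains the energy estimates and the bound for stationary fields, and Section~\ref{sec:Scalar} recalls the scalar Strichartz estimates. Theorems~\ref{thm:3d} and~\ref{thm:2d} are proved in Sections~\ref{sec:3d} and~\ref{sec:2d}. The appendix puts a quoted estimate on $\R^d$ into the form that we use for exterior domains.

\section{Maxwell equations on domains}\label{sec:Maxwell}

\subsection{The Maxwell group}
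We equip $L^2=L^2(\Omega;\C^6)$ with the norm $(\int_\Omega\varepsilon|\cE|^2+\mu|\cH|^2)^{1/2}$. Let $H(\curl)$ be the space of $L^2$ fields with curl in $L^2$. Let $H_0(\curl)$ be the closure of $C_c^\infty(\Omega)^3$ in $H(\curl)$, which is the subspace with vanishing tangential trace. The curl operators on these two domains are adjoint to each other. Hence
\[
A(\cE,\cH)=(\varepsilon^{-1}\nabla\times\cH,\,-\mu^{-1}\nabla\times\cE),\qquad D(A)=H_0(\curl)\times H(\curl),
\]
is skew-adjoint. The solution $u=(\cE,\cH)$ to \eqref{eq:Maxwell}--\eqref{eq:PEC} is
\begin{equation}\label{eq:Duhamel}
u(t)=e^{tA}u(0)-\int_0^te^{(t-\tau)A}\big(\varepsilon^{-1}\cJ_e(\tau),0\big)\,d\tau .
\end{equation}

Let $P$ be the orthogonal projection onto $X=(\ker A)^\perp=\overline{\operatorname{ran}A}$. For $(\cE,\cH)\in X$, the field $\varepsilon\cE$ is an $L^2$-limit of curls, and $\mu\cH$ is an $L^2$-limit of curls of test fields. Therefore
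\begin{equation}\label{eq:X}
\nabla\cdot(\varepsilon\cE)=\nabla\cdot(\mu\cH)=0,\qquad\nu\cdot\cH|_{\partial\Omega}=0\qquad\text{for }(\cE,\cH)\in X .
\end{equation}
With $\langle A\rangle=(1-A^2)^{1/2}$ we set
\[
\|f\|_s=\|\langle A\rangle^sf\|_{L^2},\qquad X^s=X\cap D(\langle A\rangle^s)\qquad(s\ge0).
\]
By the spectral theorem, $e^{tA}$ preserves $\|\cdot\|_s$ and $X^s$, and $P$ does not increase $\|\cdot\|_s$. Moreover, the spaces $D(\langle A\rangle^s)$ form a complex interpolation scale, and $X^2$ is dense in $X^s$ for $s\le2$.

\subsection{Compatibility conditions}
Let $r=-\operatorname{dist}(\cdot,\partial\Omega)$. This function is smooth in a collar of $\partial\Omega$ in $\overline\Omega$, where we extend the normal by $\nu=\nabla r$ and put $\partial_\nu=\nu\cdot\nabla$. The Hessian $W=\nabla^2r$ is symmetric, and $|\nu|=1$ gives $\partial_\nu\nu=W\nu=0$. With $\kappa=\varepsilon^{-1}\nabla\cdot(\varepsilon\nu)$ we define the $6\times6$ matrices
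\begin{equation}\label{eq:Q}
\Pi=\begin{pmatrix}\nu\nu^t&0\\0&1-\nu\nu^t\end{pmatrix},\qquad
S=\begin{pmatrix}\kappa\,\nu\nu^t&0\\0&W\end{pmatrix},\qquad
Q=\chi\,(\Pi+rS).
\end{equation}
Here $\chi$ is smooth, compactly supported in the collar, and equal to $1$ near $\partial\Omega$. Since $\partial_\nu\Pi=0$ and $\partial_\nu r=1$, we have
\begin{equation}\label{eq:QBoundary}
Q=\Pi,\qquad\partial_\nu Q=S\qquad\text{on }\partial\Omega .
\end{equation}
In particular, \eqref{eq:PEC} says precisely that $(1-Q)u=0$ on $\partial\Omega$. The other half of \eqref{eq:Idea} is the following.

\begin{lemma}\label{lem:Splitting}
Let $u=(\cE,\cH)\in H^2(\Omega)$ satisfy \eqref{eq:PEC} and
\begin{equation}\label{eq:Compatibility}
\nabla\cdot(\varepsilon\cE)=0,\qquad\nu\times(\nabla\times\cH)=0\qquad\text{on }\partial\Omega .
\end{equation}
Then $\partial_\nu(Qu)=0$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
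We use twice that $\nabla h=\nu\,\partial_\nu h$ on $\partial\Omega$ if $h\in H^2$ has zero trace. In the collar, write $\cE=(\nu\cdot\cE)\nu+\cE'$. Then $\nu\cdot\cE'=0$ identically, and $\cE'$ has zero trace. Thus $\nabla\cdot\cE'=\nu\cdot\partial_\nu\cE'=\partial_\nu(\nu\cdot\cE')=0$ on $\partial\Omega$, and consequently
\[
0=\varepsilon^{-1}\nabla\cdot(\varepsilon\cE)=\nu\cdot\partial_\nu\cE+\kappa\,\nu\cdot\cE\qquad\text{on }\partial\Omega .
\]
For $\cH$ we have the identity
\[
\nu\times(\nabla\times\cH)=\nabla(\nu\cdot\cH)-W\cH-\partial_\nu\cH .
\]
On $\partial\Omega$ the left-hand side vanishes, $\nabla(\nu\cdot\cH)$ is normal, and $W\cH$ is tangential. Taking tangential parts gives $(1-\nu\nu^t)\partial_\nu\cH+W\cH=0$. The two relations together read $\Pi\partial_\nu u+Su=0$, which is the claim by \eqref{eq:QBoundary}.
\end{proof}

In Section~\ref{sec:3d} we use this lemma to prove the central estimate:

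\begin{proposition}\label{prop:ChargeFree}
If $(p,q,\gamma)$ is admissible, then $\|e^{tA}f\|_{L^p_TL^q}\lesssim\|f\|_\gamma$ for all $f\in X^\gamma$.
\end{proposition}

\section{Energy estimates}\label{sec:Energy}

As $\|\cdot\|_s$ is conserved, energy estimates amount to comparing it with the $H^s$-norm. We need two classical facts. The first is \cite[Chapter~1, Section~11]{LionsMagenes}
\begin{equation}\label{eq:Interpolation}
[L^2,H^1_0]_s=\{f\in H^s(\Omega): f|_{\partial\Omega}=0\text{ if }s>\tfrac12\}\qquad(0\le s\le1,\ s\ne\tfrac12).
\end{equation}
The second is div-curl regularity. Let $k\in\{0,1\}$ and $a\in\{\varepsilon,\mu\}$. Let $v\in L^2(\Omega)^3$ have $\nabla\times v$ and $\nabla\cdot(av)$ in $H^k$, and let either $\nu\times v$ or $\nu\cdot v$ vanish on $\partial\Omega$. Then $v\in H^{k+1}$ and
\begin{equation}\label{eq:DivCurl}
\|v\|_{H^{k+1}}\lesssim\|\nabla\times v\|_{H^k}+\|\nabla\cdot(av)\|_{H^k}+\|v\|_{L^2}.
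\end{equation}
For bounded $\Omega$ and $a=1$, see \cite[Corollary~2.15]{ABDG} or \cite[Chapter~IX, \S1]{DautrayLions}; the latter includes the planar case. For exterior domains, both facts follow by cutting off near the boundary and using the Fourier transform on the remainder. In \eqref{eq:DivCurl}, the cutoff and the weight $a$ cause errors of size $\|v\|_{H^k}$. These are harmless for $k=0$, and then also for $k=1$.

\begin{lemma}\label{lem:Energy}
\leavevmode
\begin{itemize}
\item[(a)] If $0\le s\le2$ and $f\in X^s$, then $\|f\|_{H^s}\lesssim\|f\|_s$.
\item[(b)] Let $0\le s<\frac32$, $s\ne\frac12$, and let $f\in H^s(\Omega)$ satisfy \eqref{eq:PEC} if $s>\frac12$. Then $f\in D(\langle A\rangle^s)$ and $\|f\|_s\lesssim\|f\|_{H^s}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The case $s=1$ follows from \eqref{eq:X} and \eqref{eq:DivCurl} with $k=0$. If $f\in X^2$, then $Af\in X^1\subseteq H^1$, so \eqref{eq:DivCurl} with $k=1$ gives the case $s=2$. Thus $P:D(\langle A\rangle^s)\to H^s$ is bounded for $s=0$ and $s=2$, and we interpolate.

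(b) Let $s\le1$ and write $f=(1-Q)f+Qf$. The inclusion $H^1_0\subseteq D(A)$ is bounded. So is $Q:H^1\to D(A)$, because by \eqref{eq:QBoundary} the electric component of any field in its range is normal at $\partial\Omega$. We have $(1-Q)f\in[L^2,H^1_0]_s$ by \eqref{eq:Interpolation}, and $f\in[L^2,H^1]_s$. Interpolation therefore bounds both summands in $D(\langle A\rangle^s)$.

If $1<s<\frac32$, then $f\in D(A)$, and the case just proved applies to $Af\in H^{s-1}$ without any boundary condition. Hence $\|f\|_s\lesssim\|f\|_{L^2}+\|Af\|_{s-1}\lesssim\|f\|_{H^s}$.
\end{proof}

Stationary fields are controlled by their charge.

\begin{lemma}\label{lem:Stationary}
Let $h=(\cE,\cH)\in\ker A$ satisfy $\nabla\cdot(\mu\cH)=0$ and $\nu\cdot\cH|_{\partial\Omega}=0$. Then, with $\rho=\nabla\cdot(\varepsilon\cE)$,
\[
\|h\|_{H^\sigma}\lesssim\|h\|_{L^2}+\|\rho\|_{H^{\sigma-1}}\qquad(0\le\sigma\le2).
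\]
\end{lemma}

\begin{proof}
Let $\phi\in H^1_0(\Omega)$ solve $\nabla\cdot(\varepsilon\nabla\phi)-\phi=\rho$. Then $\|\phi\|_{H^{\sigma+1}}\lesssim\|\rho\|_{H^{\sigma-1}}$. Indeed, this is the Lax--Milgram lemma for $\sigma=0$ and elliptic regularity for $\sigma=2$, and the other cases follow by interpolation. The field $h-(\nabla\phi,0)$ is curl-free and satisfies \eqref{eq:PEC}, and its two weighted divergences are $-\phi$ and $0$. By \eqref{eq:DivCurl}, its $H^2$-norm is bounded by a multiple of $\|h\|_{L^2}+\|\phi\|_{H^1}$.
\end{proof}

\section{Preliminaries on scalar wave equations}\label{sec:Scalar}

Let $d\in\{2,3\}$, and let $(M,g)$ be one of the following:
\begin{itemize}
\item[(i)] a smooth compact $d$-dimensional Riemannian manifold with boundary, with either the Dirichlet or the Neumann condition;
\item[(ii)] $\R^d$ with a smooth, uniformly elliptic metric whose derivatives of order at most two are bounded.
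\end{itemize}
We write $\Lambda=\sqrt{-\Delta_g}$ and $\Box_g=\partial_t^2-\Delta_g$.

\begin{theorem}[Blair--Smith--Sogge; Smith, Tataru]\label{thm:Scalar}
Let $(p,q,\gamma)$ be admissible with $\gamma>\frac12$. Let $w_0\in H^\gamma(M)$, with zero trace in the Dirichlet case, and let $w_1\in H^{\gamma-1}(M)$. Then
\[
\Big\|\cos(t\Lambda)w_0+\frac{\sin(t\Lambda)}{\Lambda}w_1\Big\|_{L^p_TL^q(M)}\lesssim\|w_0\|_{H^\gamma(M)}+\|w_1\|_{H^{\gamma-1}(M)} .
\]
\end{theorem}

Case (i) is \cite[Theorem~1.1]{BSS}. We restrict it to $\frac12<\gamma<\frac32$ because in this range the above spaces coincide with the spaces of order $\gamma$ and $\gamma-1$ defined spectrally by $\Lambda$; see \cite{Fujiwara,Grisvard}, and use duality if $\gamma<1$. In particular, $w_1$ is subject to no boundary condition. Case (ii) is due to Smith \cite{Smith} and Tataru \cite{Tataru}, see Appendix~\ref{app:FullSpace}.

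\begin{lemma}\label{lem:Inhomogeneous}
Let $(p,q,\gamma)$ be admissible with $\gamma>\frac12$. Suppose that $w\in\bigcap_{j=0}^2C^j([0,T];H^{2-j}(M))$ satisfies the boundary condition, if there is one. Let $\Box_gw=F+G$ with $F\in C([0,T];L^2)$ and $G\in C^1([0,T];L^2)$. Then
\[
\|w\|_{L^p_TL^q}\lesssim\|w(0)\|_{H^\gamma}+\|\partial_tw(0)\|_{H^{\gamma-1}}+\|F\|_{L^1_TH^{\gamma-1}}+\|(G,\partial_tG)\|_{L^\infty_TL^2}.
\]
\end{lemma}

\begin{proof}
Since $w(t)\in D(\Lambda^2)$, Duhamel's formula applies. Theorem~\ref{thm:Scalar} and Minkowski's inequality bound the contributions of the data and of $F$. The contribution of $G$ is $v(t)=\int_0^t\Lambda^{-1}\sin((t-\tau)\Lambda)G(\tau)\,d\tau$. Integration by parts gives
\[
\Lambda^2v(t)=G(t)-\cos(t\Lambda)G(0)-\int_0^t\cos((t-\tau)\Lambda)\,\partial_\tau G(\tau)\,d\tau .
\]
Hence $\|v(t)\|_{L^q}\lesssim\|v(t)\|_{H^2}\lesssim\|(G,\partial_tG)\|_{L^\infty_TL^2}$.
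\end{proof}

Case (ii) and the term $G$ are needed only for exterior domains.

\section{Splitting Maxwell equations in three dimensions}\label{sec:3d}

\subsection{The charge-free case}

\begin{proof}[Proof of Proposition~\ref{prop:ChargeFree}]
Suppose first that $\gamma>\frac12$. By density we may assume $f\in X^2$. Let $u=(\cE,\cH)=e^{tA}f$. By Lemma~\ref{lem:Energy}(a), $u\in\bigcap_{j=0}^2C^j(\R;H^{2-j})$ and
\begin{equation}\label{eq:EnergyEstimate}
\|u(t)\|_{H^\gamma}\lesssim\|u(t)\|_\gamma=\|f\|_\gamma .
\end{equation}

\emph{The equation.} We combine $\partial_t^2u=A^2u$ with $\nabla\times\nabla\times=\nabla\nabla\cdot{}-\Delta$ and \eqref{eq:X}. This yields
\begin{equation}\label{eq:WaveSystem}
\begin{aligned}
(\varepsilon\mu\,\partial_t^2-\Delta)\cE&=\nabla(\cE\cdot\nabla\log\varepsilon)+\nabla\log\mu\times(\nabla\times\cE),\\
(\varepsilon\mu\,\partial_t^2-\Delta)\cH&=\nabla(\cH\cdot\nabla\log\mu)+\nabla\log\varepsilon\times(\nabla\times\cH).
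\end{aligned}
\end{equation}
Let $g=\varepsilon\mu\,dx^2$, and let $\Box_g$ act on each Cartesian component. We have $\varepsilon\mu\Delta_g=\Delta+\frac{d-2}2\nabla\log(\varepsilon\mu)\cdot\nabla$. So for every smooth matrix $Z(x)$ that is constant for large $|x|$, the Leibniz rule and \eqref{eq:WaveSystem} give
\begin{equation}\label{eq:FirstOrder}
\Box_g(Zu)=\sum_jb_j\partial_ju+Vu .
\end{equation}
The matrices $b_j$ and $V$ are supported in $\operatorname{supp}Z$. By \eqref{eq:Coefficients}, $b_j\in W^{1,\infty}$ and $V\in L^\infty$.

\emph{The boundary conditions.} Choose a ball $B\subseteq\R^3$ containing $\partial\Omega$ and $\operatorname{supp}Q$, and containing $\overline\Omega$ if $\Omega$ is bounded. Take $\zeta\in C_c^\infty(B)$ equal to $1$ near these sets, and let $M=\overline\Omega\cap\overline B$. We split
\begin{equation}\label{eq:Splitting}
u=Qu+(\zeta-Q)u+(1-\zeta)u .
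\end{equation}
Since $u(t)\in X^2$, it satisfies \eqref{eq:PEC} and the first condition in \eqref{eq:Compatibility}. The second condition holds because $Au(t)\in D(A)$. The metric $g$ is conformal to the Euclidean one, so its normal is parallel to $\nu$. Hence, by Lemma~\ref{lem:Splitting}, the components of $Qu$ satisfy the Neumann condition on $(M,g)$. The components of $(\zeta-Q)u$ satisfy the Dirichlet condition on $M$. The last term in \eqref{eq:Splitting} vanishes if $\Omega$ is bounded, and otherwise we extend it by zero to $(\R^3,g)$.

\emph{The estimate.} We can now apply Lemma~\ref{lem:Inhomogeneous} to each component of each term $Zu$ in \eqref{eq:Splitting}. Functions in $W^{1,\infty}$ are multipliers on $H^{\gamma-1}$, and $\partial_t(Zu)(0)=ZAf$. Therefore \eqref{eq:EnergyEstimate} gives
\[
\|Zu(0)\|_{H^\gamma}+\|\partial_t(Zu)(0)\|_{H^{\gamma-1}}+\sum_j\|b_j\partial_ju\|_{L^1_TH^{\gamma-1}}\lesssim\sup_t\|u(t)\|_{H^\gamma}\lesssim\|f\|_\gamma .
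\]
If $\gamma\le1$, we include $Vu$ in $F$, using $L^2\subseteq H^{\gamma-1}$. If $\gamma>1$, we take $G=Vu$, for which $\|(G,\partial_tG)\|_{L^\infty_TL^2}\lesssim\|f\|_1\le\|f\|_\gamma$. Adding the three terms proves the proposition for $\gamma>\frac12$.

\medskip

The remaining exponents follow by interpolation with the conservation of the $L^2$-norm. By \eqref{eq:Admissible} we have $\gamma\ge\frac53(\frac12-\frac1q)$. So $\gamma=0$ only occurs in the trivial case $(p,q)=(\infty,2)$. For $0<\gamma\le\frac12$, let $\theta=\frac43\gamma\in(0,1)$ and define $p_1,q_1$ by
\[
\frac1p=\frac\theta{p_1},\qquad\frac12-\frac1q=\theta\Big(\frac12-\frac1{q_1}\Big).
\]
Then $\frac12-\frac1{q_1}\le\frac9{20}$, so $q_1<\infty$ and $(p_1,q_1,\frac34)$ is admissible. The map $f\mapsto e^{tA}Pf$ is bounded from $L^2$ to $L^\infty_TL^2$, and by the first part from $D(\langle A\rangle^{3/4})$ to $L^{p_1}_TL^{q_1}$. By complex interpolation it is bounded from $D(\langle A\rangle^\gamma)$ to $L^p_TL^q$.
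\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
Let $f=(f_e,f_m)$ satisfy the hypotheses imposed on $(\cE_0,\cH_0)$. With $h=(1-P)f\in\ker A$ we have
\[
e^{tA}f=e^{tA}Pf+h .
\]
By Proposition~\ref{prop:ChargeFree} and Lemma~\ref{lem:Energy}(b),
\[
\|e^{tA}Pf\|_{L^p_TL^q}\lesssim\|f\|_\gamma\le\|f\|_s\lesssim\|f\|_{H^s}.
\]
By \eqref{eq:X}, the field $h$ satisfies the hypotheses of Lemma~\ref{lem:Stationary} with $\rho=\nabla\cdot(\varepsilon f_e)$. We apply that lemma with $\sigma=\gamma+\frac1p=d(\frac12-\frac1q)$, for which $H^\sigma\subseteq L^q$. Altogether,
\begin{equation}\label{eq:Homogeneous}
\|e^{tA}f\|_{L^p_TL^q}\lesssim\|f\|_{H^s}+\|\nabla\cdot(\varepsilon f_e)\|_{H^{\gamma-1+\frac1p}} .
\end{equation}
This applies to $f=(\cE_0,\cH_0)$. It also applies to $f=(\varepsilon^{-1}\cJ_e(\tau),0)$ for almost every $\tau$, since $\varepsilon^{-1}$ is a multiplier on $H^s$. Now \eqref{eq:Main} follows from \eqref{eq:Duhamel}, \eqref{eq:Homogeneous}, and Minkowski's inequality.
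\end{proof}

\section{Splitting Maxwell equations in two dimensions}\label{sec:2d}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
The skew-adjoint generator is now
\[
A(\cE,\cH)=(\varepsilon^{-1}\nabla_\perp\cH,\,-\mu^{-1}\curl\cE),\qquad D(A)=H_0(\curl)\times H^1(\Omega).
\]
We drop the conditions on $\nabla\cdot(\mu\cH)$ and $\nu\cdot\cH$ throughout. For $\cH$, the estimate \eqref{eq:DivCurl} is replaced by the trivial bound $\|\cH\|_{H^{k+1}}\lesssim\|\nabla_\perp\cH\|_{H^k}+\|\cH\|_{L^2}$. In \eqref{eq:Q} we use the $3\times3$ matrices
\[
\Pi=\diag(\nu\nu^t,1),\qquad S=\diag(\kappa\,\nu\nu^t,0).
\]
The second condition in \eqref{eq:Compatibility} becomes $0=\nu\wedge\nabla_\perp\cH=-\partial_\nu\cH$, and the computation for $\cE$ is unchanged. Thus Lemma~\ref{lem:Splitting} remains valid. Finally, the identities $\nabla_\perp\curl=\nabla\nabla\cdot{}-\Delta$ and $\curl\nabla_\perp=-\Delta$ give, in place of \eqref{eq:WaveSystem},
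\begin{align*}
(\varepsilon\mu\,\partial_t^2-\Delta)\cE&=\nabla(\cE\cdot\nabla\log\varepsilon)+(\nabla_\perp\log\mu)\curl\cE,\\
(\varepsilon\mu\,\partial_t^2-\Delta)\cH&=-\nabla\log\varepsilon\cdot\nabla\cH .
\end{align*}
So \eqref{eq:FirstOrder} holds again, and the proofs in Sections~\ref{sec:Energy} and~\ref{sec:3d} apply with $d=2$.
\end{proof}

\appendix

\section{Scalar Strichartz estimates in the full space}\label{app:FullSpace}

The estimate of \cite{Tataru} is formulated at the energy level. For $g$ as in case (ii), with $W^{s,q}$ the Bessel potential spaces and low frequencies treated by Bernstein's inequality, it gives
\[
\|v\|_{L^p_TW^{1-\gamma,q}}\lesssim\|(v,\partial_tv)\|_{L^\infty_T(H^1\times L^2)}+\|\Box_gv\|_{L^1_TL^2}.
\]
We recall how to shift the regularity when $\frac12<\gamma<\frac32$. Solutions of $\Box_gw=0$ satisfy
\[
\|w\|_{L^p_TW^{s-\gamma,q}}\lesssim\|(w,\partial_tw)(0)\|_{H^s\times H^{s-1}}\qquad(0\le s\le2).
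\]
For $s=2$, apply the first display to $w$ and $\partial_jw$. Here we use that the flow is bounded on $H^2\times H^1=D(\Lambda^2)\times D(\Lambda)$ and that $[\Box_g,\partial_j]$ maps $H^2$ to $L^2$. For $s=0$, apply the case $s=2$ to $(1-\Delta_g)^{-1}w$. This suffices because $1-\Delta_g$ maps $W^{2-\gamma,q}$ to $W^{-\gamma,q}$: its second order coefficients lie in $W^{2,\infty}$ and its first order coefficients in $W^{1,\infty}$. Interpolation gives the other values of $s$, and $s=\gamma$ is case (ii) of Theorem~\ref{thm:Scalar}.

\begin{thebibliography}{99}

\bibitem{ABDG} C.~Amrouche, C.~Bernardi, M.~Dauge, and V.~Girault, \emph{Vector potentials in three-dimensional non-smooth domains}, Math. Methods Appl. Sci. \textbf{21} (1998), 823--864.

\bibitem{BSS} M.~D. Blair, H.~F. Smith, and C.~D. Sogge, \emph{Strichartz estimates for the wave equation on manifolds with boundary}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1817--1829.

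\bibitem{BransonGilkey} T.~P. Branson and P.~B. Gilkey, \emph{The asymptotics of the Laplacian on a manifold with boundary}, Comm. Partial Differential Equations \textbf{15} (1990), 245--272.

\bibitem{BLP} N.~Burq, G.~Lebeau, and F.~Planchon, \emph{Global existence for energy critical waves in 3-D domains}, J. Amer. Math. Soc. \textbf{21} (2008), 831--845.

\bibitem{BS} N.~Burq and R.~Schippa, \emph{Strichartz estimates for Maxwell equations on domains with perfectly conducting boundary conditions}, arXiv:2304.13368.

\bibitem{DAnconaSchnaubelt} P.~D'Ancona and R.~Schnaubelt, \emph{Global Strichartz estimates for an inhomogeneous Maxwell system}, Comm. Partial Differential Equations \textbf{47} (2022), 630--675.

\bibitem{DautrayLions} R.~Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol.~3, Springer, 1990.

\bibitem{DumasSueur} \'E.~Dumas and F.~Sueur, \emph{Cauchy problem and quasi-stationary limit for the Maxwell--Landau--Lifschitz and Maxwell--Bloch equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012), 503--543.

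\bibitem{Fujiwara} D.~Fujiwara, \emph{Concrete characterization of the domains of fractional powers of some elliptic differential operators of the second order}, Proc. Japan Acad. \textbf{43} (1967), 82--86.

\bibitem{Grisvard} P.~Grisvard, \emph{Caract\'erisation de quelques espaces d'interpolation}, Arch. Rational Mech. Anal. \textbf{25} (1967), 40--63.

\bibitem{LionsMagenes} J.-L. Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{OSWZ} I.~Oltman, E.~A. Spence, J.~Wunsch, and Y.~J. Zou, \emph{Maxwell's equations in exterior domains: nontrapping resolvent estimates and analysis of PML truncation}, arXiv:2612.07811.

\bibitem{Schippa} R.~Schippa, \emph{Strichartz estimates for Maxwell equations in media: the partially anisotropic case}, arXiv:2108.07691.

\bibitem{SS2d} R.~Schippa and R.~Schnaubelt, \emph{On quasilinear Maxwell equations in two dimensions}, arXiv:2105.06146.

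\bibitem{SS3d} R.~Schippa and R.~Schnaubelt, \emph{Strichartz estimates for Maxwell equations in media: the fully anisotropic case}, arXiv:2211.16130.

\bibitem{Smith} H.~F. Smith, \emph{A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier (Grenoble) \textbf{48} (1998), 797--835.

\bibitem{SmithSogge} H.~F. Smith and C.~D. Sogge, \emph{On the $L^p$ norm of spectral clusters for compact manifolds with boundary}, Acta Math. \textbf{198} (2007), 107--153.

\bibitem{Tataru} D.~Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III}, J. Amer. Math. Soc. \textbf{15} (2002), 419--442.

\bibitem{Zhu} J.~Zhu, \emph{Nodal sets of Robin and Neumann eigenfunctions}, arXiv:1810.12974.

\end{thebibliography}

\end{document}
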